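\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Oracle Inequality for Covariate-Driven Poisson Processes Using Monotone Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the oracle inequality of Yara and Terada for the nonparametric maximum likelihood estimator of a Poisson intensity that depends on covariates.
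It bounds the covariate-averaged Hellinger loss in terms of an approximation error and a local bracketing entropy integral, and it allows the intensity to vanish.
The original proof rests on a uniform Bernstein inequality, which in turn requires chaining with adaptive truncation.
We give a self-contained proof that needs neither.
We approach the log-likelihood ratio from above along nested brackets, so that every link of the chain after the first is nonpositive and has a sub-Gaussian upper tail.
One computation with the Poisson Laplace functional controls all the links, and union bounds finish the proof.
As a by-product, the constant in the tail bound is polynomial rather than exponential in the parameters of the model.
\end{abstract}

\section{Introduction}

Poisson processes are the standard description of events scattered at random over time or space.
When an experiment is repeated under varying conditions, each point pattern comes with a covariate, and one wants to learn the intensity as a function of both the location and the covariate.
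A natural method is to maximize the likelihood over a large class of functions, such as a class of neural networks.
This gives the nonparametric maximum likelihood estimator (NPMLE).
If the intensity may be close to zero, the Kullback--Leibler risk of the NPMLE can be infinite, and the Hellinger distance is a more suitable loss.

For densities, Hellinger rates of the NPMLE under bracketing conditions were developed by \citet{BM93}, \citet{WS95}, and \citet{vdG00}.
\citet{Kaji26} recently weakened the bounded likelihood ratio condition used in this theory for sieves.
Counting processes were treated by \citet{vdG95}, and logistic regression by \citet{YT24}.
For Poisson processes, \citet{Birge07} and \citet{Sart15} obtained Hellinger risk bounds for estimators built from tests, the latter in the presence of covariates.
The result that concerns us is the oracle inequality of \citet[Theorem 3.2]{YT26} for the NPMLE of a covariate-driven intensity.
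They derive from it the convergence rates of deep neural networks for compositional intensities and for processes on manifolds.

Their proof splits the log-likelihood ratio into two empirical processes.
For each of them, it estimates the Bernstein size of the functions and of their brackets, and then verifies the hypotheses of the uniform Bernstein inequality of \citet[Theorem 5.11]{vdG00}.
This takes a basic inequality and eight further lemmas.
The quoted inequality is itself a substantial result.
Since a bracket of small $L^2$ width need not be uniformly small, bounds of this kind are proved by the adaptive truncation of \citet{Bass85} and \citet{Oss87}, which stops the chain at a level that depends on the sample point; see also \citet{Pollard02}.

Our proof avoids this machinery.
Maximum likelihood calls only for an upper bound on the empirical process.
If we approximate each function by a \emph{decreasing} sequence of upper bounds, the successive differences are nonpositive.
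An average of independent nonpositive variables has a sub-Gaussian upper tail governed by second moments alone, so there is nothing to truncate.

Several ingredients are known.
Averaging the estimator with a reference function and peeling over Hellinger shells are classical \citep{BM93,vdG00}, and we use both as \citet{YT26} do.
Intersecting brackets to make them nested is a usual step in bracketing arguments, and \citet{KSSV26} use nested monotone bracketing covers for uniformly bounded classes.
The one-sided tail bound for variables of constant sign can be found in \citet{Maurer03}.
What we add is the use of that bound in place of adaptive truncation; we do not know of an earlier proof that proceeds in this way.

The paper makes two contributions.
\begin{itemize}
\item We prove the oracle inequality from three short lemmas, without quoting any result of empirical process theory.
The probabilistic inputs are the formulas for the mean and the Laplace functional of a Poisson process, and Markov's inequality.
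\item We obtain a slightly stronger statement.
The leading constant drops from $1154$ to $289$, the entropy integral runs over a shorter interval, and the constant in the tail bound is explicit and polynomial.
\end{itemize}

\section{Preliminaries}

\subsection{Notation}

Let $A\subset\mathbb{R}^{d_x}$ be compact, let $\nu$ be a finite measure on $A$, and let $P_Z$ be a distribution on $[0,1]^{d_z}$.
All functions on $A\times[0,1]^{d_z}$ are measurable, and inequalities between them hold pointwise.
We put $\mu\coloneqq\nu\otimes P_Z$ and write $\|\cdot\|$ for the norm of $L^2(\mu)$.
The covariate-averaged Hellinger distance is
\[
\tH(S_1,S_2)\coloneqq\frac{1}{\sqrt2}\,\bigl\|\sqrt{S_1}-\sqrt{S_2}\bigr\|.
\]
For $l\le u$, the bracket $[l,u]$ is the set of functions lying between $l$ and $u$, and its width is $\|u-l\|$.
Maxima and minima are denoted by $\vee$ and $\wedge$.

\subsection{Setting}

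The covariate $Z$ has law $P_Z$.
Given $Z$, the pattern $X$ is a Poisson process on $A$ with bounded intensity $S_0(\cdot\mid Z)$ with respect to $\nu$.
We observe independent copies $(X_1,Z_1),\dots,(X_n,Z_n)$ of $(X,Z)$.
The symbols $P$ and $P_n$ denote integration against the law of $(X,Z)$ and against the empirical measure.
In an integral over $A$, the covariate argument is $Z$ unless another one is shown.

We need two standard formulas \citep[see][Chapters 2 and 3]{LP17}.
If $a$ is a real function such that $aS_0$ and $(e^a-1)S_0$ are bounded, then
\begin{equation}\label{eq:poisson}
\Ebb\Bigl[\int_A a\,dX\Bigm|Z\Bigr]=\int_A aS_0\,d\nu,
\qquad
\Ebb\Bigl[\exp\Bigl(\int_A a\,dX\Bigr)\Bigm|Z\Bigr]=\exp\Bigl(\int_A(e^a-1)S_0\,d\nu\Bigr).
\end{equation}
Both follow by summing over the number of points, since given this number and $Z$ the points are i.i.d.\ with density proportional to $S_0(\cdot\mid Z)$.

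\subsection{Nonparametric Maximum Likelihood Estimation}

Let $F>0$, and let $\Fcal_n$ be a class of functions from $A\times[0,1]^{d_z}$ to $[0,F]$.
An NPMLE $\hat S_n$ is any minimizer over $\Fcal_n$ of
\[
\ell_n(S)\coloneqq\frac1n\sum_{i=1}^n\Bigl\{\int_A S(x\mid Z_i)\,d\nu(x)-\int_A\log S(x\mid Z_i)\,dX_i(x)\Bigr\}.
\]
As usual, we suppose that a minimizer exists and is chosen measurably.

\section{Oracle Inequality}

We work under the domination condition of \citet{YT26}.

\begin{assumption}\label{asm}
There are $S_n^*\in\Fcal_n$ and $c_0\ge0$ such that $S_0\le c_0^2S_n^*$.
\end{assumption}

From now on, we write
\[
f_0\coloneqq\sqrt{S_0},\qquad f_*\coloneqq\sqrt{S_n^*},\qquad
h\coloneqq\tH(S_n^*,S_0),\qquad D(f)\coloneqq\frac{\|f-f_*\|}{\sqrt2},
\]
and
\[
\kappa\coloneqq(1+2c_0^2)\sqrt{1+F\nu(A)}\ \ge1.
\]

\begin{Def}[Upper log-likelihood ratio of a bracket]
A bracket $B=[l,u]$ is \emph{admissible} if $f_*/\sqrt2\le l\le u\le\sqrt F$.
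For such a bracket, let
\[
G_B(X,Z)\coloneqq\int_A\log\frac{u}{f_*}\,dX-\frac12\int_A(l^2-f_*^2)\,d\nu,
\]
where the logarithm is read as $0$ on $\{f_*=0\}$.
We call a function $f$ admissible if $[f,f]$ is, and then write $G_f\coloneqq G_{[f,f]}$.
\end{Def}

Every function $\sqrt{(S+S_n^*)/2}$ with $S\in\Fcal_n$ is admissible.
The definition uses the upper endpoint in the first integral and the lower endpoint in the second, so that
\begin{equation}\label{eq:monotone}
B'\subset B\quad\Longrightarrow\quad G_{B'}\le G_B.
\end{equation}
Note also that $G_{f_*}=0$.
Our starting point is the basic inequality of \citet{YT26}, which we reprove in the following form.

\begin{lemma}[Basic Inequality]\label{lem:basic}
Let Assumption~\ref{asm} hold, and put $\hat f\coloneqq\sqrt{(\hat S_n+S_n^*)/2}$.
Then $P_nG_{\hat f}\ge0$ almost surely, and every admissible $f$ satisfies
\[
PG_f\le-D(f)^2+2(1+c_0)\,h\,D(f).
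\]
\end{lemma}

The real task is to bound $(P_n-P)G_f$ from above, uniformly in $f$.
In a chaining argument, the links at fine scales are small in $L^2$ but very numerous, so the union bound needs their Laplace transforms at large arguments.
A Bernstein condition gives no information there, which is why the classical proof truncates.
We instead enclose $f$ in brackets $B_0\supset B_1\supset\dots\supset B_K$.
By \eqref{eq:monotone}, the links $G_{B_k}-G_{B_{k-1}}$ are nonpositive, and their Laplace transforms obey a Gaussian bound at \emph{every} positive argument.
The initial term $G_{B_0}$ has no fixed sign, but for it a small argument suffices.

To state the theorem, define the local classes
\[
\bar\Fcal_n^{1/2}(\delta)\coloneqq\Bigl\{f=\sqrt{(S+S_n^*)/2}\;:\;S\in\Fcal_n,\ D(f)\le\delta\Bigr\},\qquad\delta>0.
\]

\begin{Def}[Local bracketing entropy integral]
Let $N(v,\delta)$ be the least number of brackets of width at most $v$ that cover $\bar\Fcal_n^{1/2}(\delta)$.
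With an integral over an empty range read as zero, set
\begin{equation}\label{eq:J}
J(\delta)\coloneqq\delta\vee\int_{\delta^2/(64\kappa)}^{\delta}\sqrt{\log N(v,\delta)}\,dv.
\end{equation}
\end{Def}

\begin{theorem}[Oracle Inequality]\label{thm:main}
Let Assumption~\ref{asm} hold, and put $c\coloneqq768\kappa$.
Let $\Psi\ge J$ be a function on $(0,\infty)$ for which $\Psi(\delta)/\delta^2$ is nonincreasing, and let $\delta_n>0$ satisfy
\[
\sqrt n\,\delta_n^2\ge c\,\Psi(\delta_n).
\]
Then, for every $\delta\ge\delta_n$,
\[
\Pbb\Bigl(\tH^2(\hat S_n,S_0)>289(1+c_0)^2\bigl(\delta^2+\tH^2(S_n^*,S_0)\bigr)\Bigr)\le\exp\Bigl(-\frac{n\delta^2}{c^2}\Bigr).
\]
\end{theorem}

The tail bound gives a bound on the risk.

\begin{corollary}\label{cor:risk}
In the situation of Theorem~\ref{thm:main},
\[
\Ebb\bigl[\tH^2(\hat S_n,S_0)\bigr]\le289(1+c_0)^2\Bigl(\delta_n^2+\tH^2(S_n^*,S_0)+\frac{c^2}{n}\Bigr).
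\]
\end{corollary}

The entropy integral $J_B$ of \citet{YT26} is \eqref{eq:J} with the lower limit replaced by $\delta^2/(2^{16}C_\rho)$, where
\[
C_\rho\coloneqq\exp\bigl\{2c_0^2(F\vee1)(\nu(A)\vee1)\bigr\}.
\]
In their proof (Appendix B.3 of that paper), $c_0$ is taken large enough that
\begin{equation}\label{eq:convention}
C_\rho^2\ge F\nu(A).
\end{equation}
This is automatic when $c_0\ge1/2$.
With the same convention, we recover their statements.

\begin{corollary}[Theorem 3.2 and Corollary 3.3 of \citealp{YT26}]\label{cor:YT}
Let Assumption~\ref{asm} and \eqref{eq:convention} hold, and put $c\coloneqq768\kappa$.
Suppose that $\Psi\ge J_B$, that $\Psi(\delta)/\delta^2$ is nonincreasing, and that $\sqrt n\,\delta_n^2\ge c\,\Psi(\delta_n)$.
Then, for every $\delta\ge\delta_n$,
\begin{gather*}
\Pbb\Bigl(\tH^2(\hat S_n,S_0)>1154(1+c_0)^2(\delta^2+h^2)\Bigr)\le c\exp\Bigl(-\frac{n\delta^2}{c^2}\Bigr),\\
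\Ebb\bigl[\tH^2(\hat S_n,S_0)\bigr]\le1154(1+c_0)^2\Bigl(\delta^2+h^2+\frac{c^3}{n}\Bigr).
\end{gather*}
\end{corollary}

All proofs are in Appendix~\ref{app}.

\begin{remark}
Theorem~\ref{thm:main} holds for every $c_0\ge0$.
The version with $J_B$ does need a convention such as \eqref{eq:convention}, whatever the value of $c$.
To see this, let $\nu$ and $P_Z$ be uniform on $[0,1]$, and take $S_0=S_n^*=0$, $c_0=0$, and $F=2^{36}$.
Let $\Fcal_n$ consist of $0$ and of the functions $F\mathbf 1\{z\notin E\}$ with $E$ finite.
The local class is $\{0\}$ for $\delta<2^{17}$, and the integral in $J_B$ is zero for $\delta\ge2^{16}$.
Hence $J_B(\delta)=\delta$, and $\delta_n=c/\sqrt n$ is allowed.
However, $E=\{Z_1,\dots,Z_n\}$ gives an NPMLE with $\tH^2(\hat S_n,S_0)=F/2$ for all $n$.
\end{remark}

\begin{remark}
The neural network rates of \citet[Theorems 4.2 and 4.4]{YT26} are obtained by inserting deterministic approximation and covering bounds into the risk bound of Corollary~\ref{cor:YT}, with $c_0\ge1$.
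Our argument therefore replaces the probabilistic part of those proofs and leaves the network constructions as they are.
\end{remark}

\section{Conclusion and Discussion}

Because the likelihood argument is one-sided, the sign of the links can do the work usually done by truncation.
The oracle inequality then reduces to one Laplace transform estimate and ordinary chaining.
The same estimate handles the randomness of the points and of the covariates together, so the likelihood need not be split and no Bernstein size appears.

The better constant has a simple origin.
The original proof bounds an exponential moment of the sum over the observed points at the argument $1$, and this makes its constant $c$ at least of the order of $C_\rho$.
We use arguments at most $\kappa^{-2}$, except on links where the sign helps.
We do not claim that the resulting dependence on $c_0$ and $F\nu(A)$ is optimal.

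Finally, the chaining step uses the Poisson structure only through \eqref{eq:monotone} and Lemma~\ref{lem:laplace}.
It may therefore shorten other bracketing arguments for minimum contrast estimators as well.

\appendix
\section{Proof of Theorem~\ref{thm:main} and Its Corollaries}\label{app}

Assumption~\ref{asm} is in force throughout, so that $f_0\le c_0f_*\le c_0\sqrt F$.
For admissible functions $u$ and $u'$, put $a=\log(u'/u)$ on $\{f_*>0\}$ and $a=0$ elsewhere.
On $\{f_*>0\}$ we have $e^{|a|}-1=|u-u'|/(u\wedge u')$ and $u\wedge u'\ge f_*/\sqrt2$.
Hence, everywhere,
\begin{equation}\label{eq:ratio}
f_0\,(e^{|a|}-1)\le\sqrt2\,c_0\,|u-u'|.
\end{equation}
In particular, $(e^{|a|}-1)S_0$ is bounded, which justifies the uses of \eqref{eq:poisson} below.

\subsection{Proof of Lemma~\ref{lem:basic}}

\begin{proof}
Since $S_0$ vanishes on $\{f_*=0\}$, almost surely no observed point lies in this set, and then $\ell_n(S_n^*)$ is finite.
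On $\{f_*>0\}$, concavity gives $\log(\hat f/f_*)\ge\frac14\log(\hat S_n/S_n^*)$.
Also, $\frac12(\hat f^2-f_*^2)=\frac14(\hat S_n-S_n^*)$.
Therefore
\[
P_nG_{\hat f}\ge\tfrac14\bigl\{\ell_n(S_n^*)-\ell_n(\hat S_n)\bigr\}\ge0.
\]

By \eqref{eq:poisson}, $PG_f$ is the $\mu$-integral of $f_0^2\log(f/f_*)-\frac12(f^2-f_*^2)$.
On $\{f_*>0\}$, the inequality $\log y\le y-1$ bounds this integrand by
\[
f_0^2\,\frac{f-f_*}{f_*}-\frac12(f^2-f_*^2)
=-\frac12(f-f_*)^2+\Bigl(1+\frac{f_0}{f_*}\Bigr)(f-f_*)(f_0-f_*).
\]
On $\{f_*=0\}$, the integrand equals $-\frac12(f-f_*)^2$.
It is thus everywhere at most $-\frac12(f-f_*)^2+(1+c_0)|f-f_*||f_0-f_*|$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Technical lemmas}

The first lemma controls one link, and the second sums over the chain.

\begin{lemma}\label{lem:laplace}
Let $B=[l,u]$ and $B'=[l',u']$ be admissible brackets with $\|u-u'\|\vee\|l-l'\|\le\eps$, and let $W\coloneqq G_{B'}-G_B$.
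Then $|PW|\le\kappa\eps$.
Moreover,
\[
\log Pe^{\theta(W-PW)}\le\kappa^2\eps^2\theta^2
\]
in each of the following cases:
\textup{(i)} $0\le\theta\le\kappa^{-2}$;
\textup{(ii)} $\theta\ge0$ and $B'\subset B$.
\end{lemma}

\begin{proof}
We have $W=\int_Aa\,dX+\int_Ab\,d\nu$, with $a$ as in \eqref{eq:ratio} and $b=(l^2-l'^2)/2$.
Put $w\coloneqq e^{|a|}-1\ge|a|$.
From \eqref{eq:ratio} and $|b|\le\sqrt F\,|l-l'|$, we get
\[
V\coloneqq\int_A(wS_0+|b|)\,d\nu\le\sqrt F\int_A\bigl(2c_0^2|u-u'|+|l-l'|\bigr)\,d\nu.
\]
All four endpoints lie in $[0,\sqrt F]$, so $V\le(1+2c_0^2)F\nu(A)\le\kappa^2$.
By \eqref{eq:ratio} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:variance}
\|f_0w\|^2+PV^2\le2c_0^2\eps^2+(1+2c_0^2)^2F\nu(A)\,\eps^2\le\kappa^2\eps^2.
\end{equation}
In particular, $|PW|\le PV\le\kappa\eps$.

In both cases (i) and (ii), we have $|e^{\theta a}-1|\le\theta w$.
Where $a\le0$, this follows from $1-e^{\theta a}\le\theta|a|$.
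Where $a>0$, we must be in case (i), so $\theta\le1$ and convexity gives $e^{\theta a}-1\le\theta(e^a-1)$.
By \eqref{eq:poisson},
\[
\Ebb[e^{\theta W}\mid Z]=e^Y,\qquad
Y\coloneqq\int_A\bigl\{(e^{\theta a}-1)S_0+\theta b\bigr\}\,d\nu,\qquad |Y|\le\theta V.
\]
In case (i), $Y\le\theta\kappa^2\le1$.
In case (ii), $a\le0$ and $b\le0$, so $Y\le0$.
Since $e^y\le1+y+y^2$ for all $y\le1$, either case gives
\[
\log Pe^{\theta W}\le Pe^Y-1\le PY+\theta^2PV^2.
\]
Finally, $e^y-1-y\le y(e^y-1)$ for all real $y$, this being equivalent to $1-y\le e^{-y}$.
Hence
\[
PY-\theta PW=\int(e^{\theta a}-1-\theta a)S_0\,d\mu\le\theta^2\|f_0w\|^2.
\]
Combine the last two displays with \eqref{eq:variance}.
\end{proof}

\begin{lemma}[Monotone chaining]\label{lem:chain}
Let $c=768\kappa$, and let $0<r\le2\kappa$ satisfy $\sqrt n\,r^2\ge cJ(r)$.
Then, outside an event of probability at most $2\exp(-nr^2/c^2)$,
\[
(P_n-P)G_f\le\frac{r^2}{8}\qquad\text{for all }f\in\bar\Fcal_n^{1/2}(r).
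\]
\end{lemma}

\begin{proof}
Put $t\coloneqq nr^2/c^2$.
The hypothesis reads $J(r)\le r\sqrt t$, and so $t\ge1$.
Let $\eps_k\coloneqq2^{-k}r$ and $N_k\coloneqq N(\eps_k,r)$.
Since $r\le2\kappa$, there is an integer $K\ge0$ with
\[
\frac{r^2}{32\kappa}<\eps_K\le\frac{r^2}{16\kappa}.
\]
For $0\le k\le K$, the intervals $(\eps_k/2,\eps_k]$ are disjoint and lie in the range of integration of $J(r)$, and $N(\cdot,r)\ge N_k$ on the $k$th interval.
Thus $\sum_{k=0}^K\eps_k\sqrt{\log N_k}\le2J(r)\le2r\sqrt t$; in particular, these $N_k$ are finite.
Define $x_k\coloneqq\sum_{j=0}^k(\log N_j+t)$.
Subadditivity of the square root and $\sum_{k\ge j}\eps_k=2\eps_j$ give
\begin{equation}\label{eq:budget}
\sum_{k=0}^K\eps_k\sqrt{x_k}\le2\sum_{j=0}^K\eps_j\bigl(\sqrt{\log N_j}+\sqrt t\bigr)\le8r\sqrt t.
\end{equation}

\emph{The chain.}
For each $0\le k\le K$, fix a cover of $\bar\Fcal_n^{1/2}(r)$ by $N_k$ brackets of width at most $\eps_k$.
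Given $f$ in this class, choose from the $k$th cover a bracket $[l_k,u_k]$ that contains $f$, and set
\[
B_k\coloneqq\Bigl[\frac{f_*}{\sqrt2}\vee l_0\vee\dots\vee l_k,\ \sqrt F\wedge u_0\wedge\dots\wedge u_k\Bigr].
\]
Then $B_k$ is admissible and has width at most $\eps_k$, and $B_0\supset\dots\supset B_K\ni f$.
Put $B_{-1}\coloneqq[f_*,f_*]$ and $W_k\coloneqq G_{B_k}-G_{B_{k-1}}$, so that $G_{B_K}=\sum_{k=0}^KW_k$.
We have $G_f\le G_{B_K}$ by \eqref{eq:monotone}, and $P(G_{B_K}-G_f)\le\kappa\eps_K\le r^2/16$ by Lemma~\ref{lem:laplace}.
Consequently,
\begin{equation}\label{eq:chain}
(P_n-P)G_f\le\sum_{k=0}^K(P_n-P)W_k+\frac{r^2}{16}.
\end{equation}

\emph{The links.}
Corresponding endpoints of $B_k$ and $B_{k-1}$ are within $3\eps_k$ of each other in $L^2(\mu)$.
Indeed, for $k\ge1$ the distance is at most $\eps_{k-1}=2\eps_k$ by nesting, and for $k=0$ it is at most $\eps_0+\|f-f_*\|\le(1+\sqrt2)r$.
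We apply Lemma~\ref{lem:laplace} to $W_k$, with $\eps=3\eps_k$ and with $\theta$ equal to
\[
\theta_k\coloneqq\frac{\sqrt{x_k/n}}{3\kappa\eps_k}.
\]
For $k\ge1$, this is case (ii).
For $k=0$, it is case (i), because \eqref{eq:budget} gives $\sqrt{x_0}\le8\sqrt t$ and hence $\theta_0\le8/(3\kappa c)\le\kappa^{-2}$.
By independence and Markov's inequality applied to $\exp\{n\theta_k(P_n-P)W_k\}$,
\[
\Pbb\Bigl((P_n-P)W_k>6\kappa\eps_k\sqrt{x_k/n}\Bigr)\le e^{-2x_k+x_k}=e^{-x_k}.
\]

As $f$ varies, $W_k$ runs through at most $N_0\cdots N_k$ functions.
The union of the above events, over all levels and all links, therefore has probability at most
\[
\sum_{k=0}^KN_0\cdots N_k\,e^{-x_k}=\sum_{k=0}^Ke^{-(k+1)t}\le2e^{-t}.
\]
Outside this union, \eqref{eq:budget} bounds the sum in \eqref{eq:chain}, for every $f$, by $48\kappa r\sqrt{t/n}=48\kappa r^2/c=r^2/16$.
\end{proof}

\subsection{Main proof}

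\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Psi(r)/r^2$ is nonincreasing, $\sqrt n\,r^2\ge c\Psi(r)\ge cJ(r)$ for all $r\ge\delta_n$.
In particular, $\tau\coloneqq n\delta^2/c^2\ge1$.
Apply Lemma~\ref{lem:chain} to each radius $r_j\coloneqq2^j\delta$, $j\ge1$, that does not exceed $2\kappa$.
The exceptional events have total probability at most
\[
2\sum_{j\ge1}e^{-4^j\tau}\le2e^{-\tau}\sum_{j\ge1}e^{-3j}\le e^{-\tau}.
\]
We work outside these events and outside the null event of Lemma~\ref{lem:basic}.

Suppose that $D(\hat f)>\max\{\delta,4(1+c_0)h\}$, and choose $j\ge1$ with $r_j/2<D(\hat f)\le r_j$.
Then $r_j\le2\kappa$, because $D(\hat f)\le\sqrt{F\nu(A)}\le\kappa$.
Lemmas~\ref{lem:basic} and~\ref{lem:chain} give
\[
0\le P_nG_{\hat f}\le PG_{\hat f}+\frac{r_j^2}{8}\le-\frac{D(\hat f)^2}{2}+\frac{r_j^2}{8}<0,
\]
a contradiction.
Hence $D(\hat f)\le\max\{\delta,4(1+c_0)h\}$.

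It remains to pass from $\hat f$ to $g\coloneqq\hat S_n^{1/2}$.
From $g^2-f_*^2=2(\hat f^2-f_*^2)$ and $\hat f+f_*\le2(g+f_*)$, we get $|g-f_*|\le4|\hat f-f_*|$.
By the triangle inequality,
\[
\tH(\hat S_n,S_0)\le4D(\hat f)+h\le17(1+c_0)(\delta\vee h).
\]
Squaring proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
Let $T\coloneqq\tH^2(\hat S_n,S_0)/\{289(1+c_0)^2\}-h^2$.
Theorem~\ref{thm:main} says that $\Pbb(T>s)\le e^{-ns/c^2}$ for $s\ge\delta_n^2$.
Thus $\Ebb[T]\le\int_0^\infty\Pbb(T>s)\,ds\le\delta_n^2+c^2/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:YT}]
Let $m\coloneqq(F\vee1)(\nu(A)\vee1)$.
By \eqref{eq:convention}, $\sqrt{1+F\nu(A)}\le\sqrt2\,C_\rho$.
Also, $2c_0^2\sqrt{1+F\nu(A)}\le\sqrt2\cdot2c_0^2m\le\sqrt2\,C_\rho$.
Adding these bounds gives $\kappa\le3C_\rho$, so $64\kappa\le2^{16}C_\rho$ and $J\le J_B\le\Psi$.
Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:risk}, and use $289\le1154$ and $c\ge1$.
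\end{proof}

\end{document}
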